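\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Comparison theorems for manifolds with density]{A short proof of the comparison theorems for manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Laplacian and volume comparison theorems of Wylie and Yeroshkin for the $1$-Bakry-\'Emery Ricci tensor, and of their generalizations of Myers' theorem and Cheng's diameter rigidity theorem. All four follow from inserting one explicit function into the ordinary second variation formula. The argument uses no Bochner formula, Riccati equation, or maximum principle. Two examples mark the limits of the statements: the relative comparison fails for the $f$-volume, and diameter rigidity fails for the re-parametrized distance.
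\end{abstract}

\maketitle

\section{Introduction}

The Ricci tensors of a Riemannian manifold $(M^n,g)$ with density $e^{-f}$ go back to Lichnerowicz \cite{Lic} and Bakry-\'Emery \cite{BE}. Their comparison geometry was first developed for effective dimension $N>n$ or $N=\infty$, see \cite{WW}. Wylie and Yeroshkin \cite{WY} observed that the tensor with $N=1$,
\[
  \Ric_f^1=\Ric+\Hess f+\frac{df\otimes df}{n-1},
\]
is the Ricci tensor of the connection $\nabla^\alpha_UV=\nabla_UV-\alpha(U)V-\alpha(V)U$, where $\alpha=\frac{df}{n-1}$. This led them to the curvature bound
\begin{equation}\label{Eqn:Bound}
  \Ric_f^1\geq (n-1)Kw^{-4}g,\qquad\text{where } w=e^{\frac{f}{n-1}}.
\end{equation}
Their main result is that \eqref{Eqn:Bound} implies sharp Laplacian and volume comparisons, and hence theorems of Myers and Cheng type, with no bound on $f$. We reprove these four statements. We do not treat the holonomy results of \cite{WY}, which are independent of them.

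The proof in \cite{WY} derives a Riccati inequality from the weighted Bochner formula, changes its parameter, and compares it with a model solution that is singular at the origin. A family of shifted distance functions then handles the cut locus. Lu-Minguzzi-Ohta \cite{LMO} work instead with a matrix Riccati equation and a Sturm comparison for the Jacobian, in a more general Finsler setting. The rigidity proofs of \cite{WY} and Kuwae-Sakurai \cite{KS} also need the strong maximum principle, the equality case of the Riccati inequality, and the geodesic equation of a conformal metric.

We use none of these steps. Along a geodesic let $s=\int w^{-2}\,dt$ and $y=w\,\sn_K(s)$. Two differentiations show that \eqref{Eqn:Bound} gives
\[
  y\left((n-1)\ddot y+\Ric(\dot\gamma,\dot\gamma)\,y\right)\geq 0,
\]
in which only the unweighted Ricci tensor appears. One integration by parts in the ordinary index form then gives Myers' theorem and the Laplacian comparison, cut points included. The volume comparison is the integral of the latter. It implies $\int_M\cos(\sqrt K s_p)\,d\mu\geq0$, in the notation of the next section, and diameter rigidity follows by adding this inequality at the two endpoints of a diameter.

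Several of the ingredients are known. Using the index form for such estimates is the method of Myers \cite{Mye} and Bishop \cite{BC}. Variation fields scaled by the density were introduced by Wylie \cite[Section 5]{Wyl}, who remarks that his diameter bound for bounded $f$ could be proved by second variation. Kennard-Wylie-Yeroshkin \cite[Section 4]{KWY} write the index form in the parameter $s$, and note that it gives a Myers theorem for weighted sectional curvature. This is the closest earlier work to Section~\ref{Sec:Var}. The substitution $y=w\,\sn_K(s)$ is Liouville's transformation, familiar from the Ermakov-Pinney equation \cite{Pin}. In \cite{LMO} it is applied to the volume element, while we apply it to the model solution. Our rigidity argument is a variant of Shiohama's proof \cite{Shi} of Cheng's theorem \cite{Che} by volume comparison. What we add is the reduction of all four weighted theorems to Lemma~\ref{Lem:Main}, the integral proof of weighted rigidity, and the two examples.

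Section~\ref{Sec:Statements} contains the statements. Section~\ref{Sec:Var} recalls the textbook facts we use and proves the lemma. The theorems are proved in Section~\ref{Sec:Comp}, and the examples are in Section~\ref{Sec:Ex}.

\section{Definitions and statement of results}\label{Sec:Statements}

Throughout, $(M^n,g)$ is complete and connected, $n\geq2$, $f$ is smooth, and \eqref{Eqn:Bound} holds for a constant $K\in\R$. We write $r_p=d(p,\cdot)$ and $\Delta_f=\Delta-g(\nabla f,\nabla\,\cdot\,)$. For $k\in\R$, let $\sn_k$ solve $\sn_k''+k\,\sn_k=0$ with $\sn_k(0)=0$ and $\sn_k'(0)=1$, and let $m_k=(n-1)\sn_k'/\sn_k$. Put $L=\pi/\sqrt K$ if $K>0$, and $L=\infty$ otherwise. The function $m_K$ is decreasing on $(0,L)$. When $K>0$ we set $m_K(L)=-\infty$.

\subsection{Re-parametrized distance}

For a unit speed geodesic $\gamma:[0,\ell]\to M$ define
\[
  s(t)=\int_0^t w(\gamma(\tau))^{-2}\,d\tau,\qquad S(\gamma)=s(\ell).
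\]
The \emph{re-parametrized distance} $s_p(q)=s(p,q)$ is the infimum of $S(\gamma)$ over the minimal $g$-geodesics from $p$ to $q$. Since $S(\gamma)$ is the length of $\gamma$ in the metric $h=w^{-4}g$, we have $d^h\leq s$.

\begin{theorem}[Weighted Myers' theorem, {\cite[Theorem 2.2]{WY}}]\label{Thm:Myers}
If $K>0$, then every minimal geodesic has $S(\gamma)\leq\pi/\sqrt K$. In particular, $s(p,q)\leq\pi/\sqrt K$ for all $p,q\in M$.
\end{theorem}

\begin{theorem}[Laplacian comparison, {\cite[Theorem 4.4]{WY}}]\label{Thm:Lap}
For all $x\neq p$,
\[
  \Delta_f r_p(x)\leq w(x)^{-2}\,m_K(s_p(x))
\]
in the barrier sense. That is, for each real $C$ larger than the right side, there is a smooth function $b$ near $x$ with $b\geq r_p$, $b(x)=r_p(x)$, and $\Delta_fb(x)<C$.
\end{theorem}

Where $r_p$ is smooth this gives the pointwise inequality, because $b-r_p$ has a minimum at $x$.

\begin{theorem}[Diameter rigidity, {\cite[Theorems 2.6 and 4.16]{WY}}]\label{Thm:Cheng}
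Suppose that $K>0$ and $d^h(p,q)=\pi/\sqrt K$. Then $M$ is diffeomorphic to $S^n$, $f$ is a function of $r=r_p$, and
\[
  g=dr^2+w(p)^2\,w(r)^2\,\sn_K^2(s(r))\,g_{S^{n-1}},\qquad 0\leq r\leq D=d(p,q),
\]
where $s(r)=\int_0^rw^{-2}$ and $s(D)=\pi/\sqrt K$. Conversely, the poles of such a space are at $h$-distance $\pi/\sqrt K$.
\end{theorem}

\subsection{Volume comparison}

Consider the measures $d\Vol_f=e^{-f}dvol_g$ and $d\mu=e^{-\frac{n+1}{n-1}f}dvol_g=w^{-2}\,d\Vol_f$. In polar coordinates at $p$ write $dvol_g=\mathcal A\,dr\,d\theta$ for $0<r<\cut(\theta)$, where $\cut(\theta)$ is the distance to the cut point. Let
\[
  C(p,s_0,s_1)=\{s_0\leq s_p\leq s_1\},\qquad v(n,K,s_0,s_1)=|S^{n-1}|\int_{s_0}^{s_1}\sn_K^{n-1}(s)\,ds.
\]

\begin{theorem}[Volume comparison, {\cite[Lemma 4.3, Theorem 4.5(2), Corollary 4.6]{WY}}]\label{Thm:Vol}
Let $p\in M$.
\begin{enumerate}
\item The function $e^{-f}\mathcal A/\sn_K^{n-1}(s_p)$ is non-increasing in $r$ and at most $e^{f(p)}$. Consequently
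\[
  \Vol_f(B(p,R))\leq e^{f(p)}\int_{S^{n-1}}\int_0^{\min\{R,\cut(\theta)\}}\sn_K^{n-1}(s_p(r,\theta))\,dr\,d\theta.
\]
\item For finite $0\leq s_0<s_1\leq L$, the ratio $\mu(C(p,s_0,s_1))/v(n,K,s_0,s_1)$ is non-increasing in each of $s_0$ and $s_1$, and is at most $e^{f(p)}$.
\end{enumerate}
\end{theorem}

When $K=0$, inserting $s_p\leq r\,e^{-2\min f/(n-1)}$ in (1), with the minimum taken over the closed ball, gives \cite[Theorem 2.7]{WY}. We also recover the topological consequences.

\begin{corollary}[{\cite[Corollary 2.3 and Theorem 2.9]{WY}}]\label{Cor:Finite}
If $K>0$, then $\mu(M)$ and $\pi_1(M)$ are finite. If in addition $\nabla^\alpha$ is geodesically complete, then $M$ is compact.
\end{corollary}

\begin{remark}
Our statements differ from those printed in \cite{WY} in two ways. First, the factor $w(p)^2$ in Theorem~\ref{Thm:Cheng}, which also appears in \cite[Corollary 3.4]{KS}, and the constant $e^{f(p)}$ in Theorem~\ref{Thm:Vol}(2) agree with \cite{WY} when $f(p)=0$. Space forms with constant $f$ show that they are the correct values in general. Second, \cite[Theorem 4.5(1)]{WY} asserts a relative version of the $\Vol_f$ estimate. That version is false, by Example~\ref{Ex:Vol}, so we prove the monotonicity along each geodesic and the absolute estimate.
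\end{remark}

\section{Second variation for manifolds with density}\label{Sec:Var}

Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic, with index form
\[
  I(W,W)=\int_0^\ell\left(|\dot W|^2-g(R(W,\dot\gamma)\dot\gamma,W)\right)dt.
\]
We use the following facts from unweighted geometry, see \cite[Chapters II and III]{Cha}. None of them involves a curvature bound.

\begin{enumerate}
\item[(A)] The length of the curve $t\mapsto\exp_{\gamma(t)}(\varepsilon W(t))$ has first derivative $g(W,\dot\gamma)|_0^\ell$ and second derivative $I(W^\perp,W^\perp)$ at $\varepsilon=0$.
\item[(B)] If $\gamma$ is minimal, then $I\geq0$ on normal fields vanishing at both ends. Such a field with $I(W,W)=0$ therefore lies in the kernel of $I$, and so is a Jacobi field.
\item[(C)] The set $\Omega_p=\{\exp_p(r\theta):0<r<\cut(\theta)\}$ is open and has full measure. Polar coordinates are smooth on it, minimal geodesics from $p$ to its points are unique, $\partial_r\log\mathcal A=\Delta r_p$, and $\mathcal A\sim r^{n-1}$ as $r\to0$.
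\end{enumerate}
By (C), $s_p$ is smooth on $\Omega_p$ and $\partial_rs_p=w^{-2}$.

Let $E_1,\dots,E_{n-1}$ be a parallel orthonormal frame normal to $\gamma$. For a function $y$ on $[0,\ell]$ set
\[
  Q(y)=\sum_iI(yE_i,yE_i)=\int_0^\ell\left((n-1)\dot y^2-\Ric(\dot\gamma,\dot\gamma)\,y^2\right)dt.
\]
The curvature bound enters only through the next lemma. We write $w$ for $w\circ\gamma$.

\begin{lemma}\label{Lem:Main}
For any $k\in\R$, the function $y=w\,\sn_k(s)$ satisfies
\[
  Q(y)\leq(n-1)\,y(\ell)\dot y(\ell)+(n-1)(k-K)\int_0^\ell w^{-4}y^2\,dt.
\]
\end{lemma}

\begin{proof}
Since $\dot s=w^{-2}$,
\begin{equation}\label{Eqn:y}
  \dot y=\dot w\,\sn_k(s)+w^{-1}\sn_k'(s),\qquad \ddot y=\left(\frac{\ddot w}{w}-kw^{-4}\right)y.
\end{equation}
From $w=e^{f/(n-1)}$ we have $\Ric_f^1(\dot\gamma,\dot\gamma)=\Ric(\dot\gamma,\dot\gamma)+(n-1)\ddot w/w$. Integrating by parts and using $y(0)=0$ gives
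\[
  Q(y)=(n-1)\,y(\ell)\dot y(\ell)-\int_0^\ell\left(\Ric_f^1(\dot\gamma,\dot\gamma)-(n-1)kw^{-4}\right)y^2\,dt.
\]
Now apply \eqref{Eqn:Bound}.
\end{proof}

\section{Comparison principles}\label{Sec:Comp}

\subsection{Diameter and Laplacian comparison}

\begin{proof}[Proof of Theorem~\ref{Thm:Myers}]
Take $k=(\pi/S(\gamma))^2$, so that $y$ vanishes at both ends. By (B) and Lemma~\ref{Lem:Main},
\[
  0\leq Q(y)\leq(n-1)(k-K)\int_0^\ell w^{-4}y^2\,dt.
\]
Hence $k\geq K$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lap}]
Let $\gamma$ be any minimal geodesic from $p$ to $x$, let $S=S(\gamma)$, and take $k<K$. Since $S\leq L$, we have $y(\ell)>0$. For small $u\in T_xM$, let $U$ be the parallel field with $U(\ell)=u$, and define
\[
  b(\exp_xu)=\mathrm{length}\left(t\mapsto\exp_{\gamma(t)}\Big(\frac{y(t)}{y(\ell)}\,U(t)\Big)\right).
\]
These are immersed curves from $p$ to $\exp_xu$, so $b$ is smooth near $x$, $b\geq r_p$, and $b(x)=r_p(x)$. By (A), $\nabla b(x)=\dot\gamma(\ell)$ and $\Delta b(x)=Q(y)/y(\ell)^2$. Lemma~\ref{Lem:Main} and \eqref{Eqn:y} give
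\[
  \Delta_fb(x)\leq(n-1)\left(\frac{\dot y}{y}-\frac{\dot w}{w}\right)(\ell)=w(x)^{-2}\,m_k(S).
\]
As $k\uparrow K$, $m_k(S)$ tends to $m_K(S)\leq m_K(s_p(x))$.
\end{proof}

\subsection{Volume comparison}

\begin{proof}[Proof of Theorem~\ref{Thm:Vol}]
On $\Omega_p$ we have $s_p<L$, since minimal geodesics extend past these points. By Theorem~\ref{Thm:Lap},
\[
  \partial_r\log(e^{-f}\mathcal A)=\Delta_fr_p\leq w^{-2}m_K(s_p)=\partial_r\log\sn_K^{n-1}(s_p).
\]
So $\vartheta=e^{-f}\mathcal A/\sn_K^{n-1}(s_p)$ is non-increasing in $r$. Since $s_p\sim w(p)^{-2}r$, it tends to $e^{f(p)}$ as $r\to0$. This proves (1).

Along each geodesic regard $\vartheta$ as a function of $s$, and set it equal to zero for the values $s\in(0,L)$ not attained in $\Omega_p$. Its average $\Theta(s)$ over $\theta$ is non-increasing, and $0\leq\Theta\leq e^{f(p)}$. As $d\mu=e^{-f}\mathcal A\,ds\,d\theta$, every bounded Borel function $F$ with bounded support satisfies
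\begin{equation}\label{Eqn:Push}
  \int_MF(s_p)\,d\mu=|S^{n-1}|\int_0^LF(s)\,\Theta(s)\,\sn_K^{n-1}(s)\,ds.
\end{equation}
Thus the ratio in (2) is the mean of $\Theta$ on $[s_0,s_1]$ with respect to $\sn_K^{n-1}(s)\,ds$. Such a mean of a non-increasing function is non-increasing in both endpoints.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Finite}]
We have $M=C(p,0,L)$, so $\mu(M)<\infty$. The same applies to the universal cover, whose measure is $|\pi_1(M)|\,\mu(M)$. If $M$ is not compact, it contains a ray $\gamma$, along which $s\leq L$. Since $\nabla^\alpha_{\dot\gamma}(w^2\dot\gamma)=0$, the curve $\gamma\circ s^{-1}$ is a $\nabla^\alpha$-geodesic, and it leaves every compact set in finite time.
\end{proof}

\subsection{Rigidity}

Let $K>0$. The reflection $s\mapsto L-s$ preserves $\sn_K$ and changes the sign of $\cos(\sqrt Ks)$. So \eqref{Eqn:Push} gives, for every point $p$,
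\begin{equation}\label{Eqn:Cos}
\begin{split}
  &\int_M\cos(\sqrt Ks_p)\,d\mu\\
  &\qquad=|S^{n-1}|\int_0^{L/2}\cos(\sqrt Ks)\big(\Theta(s)-\Theta(L-s)\big)\sn_K^{n-1}(s)\,ds\geq0.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Cheng}]
By Theorem~\ref{Thm:Myers} and the triangle inequality for $d^h$,
\begin{equation}\label{Eqn:Chain}
  L\geq s_p\geq d^h(p,\cdot)\geq L-d^h(q,\cdot)\geq L-s_q\geq0.
\end{equation}
Hence $\cos(\sqrt Ks_p)+\cos(\sqrt Ks_q)\leq0$. By \eqref{Eqn:Cos} this function has non-negative integral, so it vanishes almost everywhere. By continuity, the three middle inequalities in \eqref{Eqn:Chain} are equalities on $\Omega=\Omega_p\cap\Omega_q$.

On $\Omega$, the equality $s_p=d^h(p,\cdot)$ gives $|\nabla s_p|_g\leq w^{-2}$. Since $\partial_rs_p=w^{-2}$, and since the same holds for $q$,
\begin{equation}\label{Eqn:Grad}
  \nabla s_p=w^{-2}\nabla r_p,\qquad\nabla s_q=w^{-2}\nabla r_q\qquad\text{on }\Omega.
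\end{equation}
But $s_p+s_q=L$ on $\Omega$. So the Lipschitz function $r_p+r_q$ has zero gradient almost everywhere, and therefore $r_p+r_q\equiv D$.

Let $\gamma_\theta(t)=\exp_p(t\theta)$. A short initial segment of $\gamma_\theta$, followed by a minimal geodesic to $q$, has length $D$ and so has no corner. Thus every $\gamma_\theta$ is minimal on $[0,D]$ and ends at $q$. The same holds with $p$ and $q$ exchanged, so $\Omega=M\setminus\{p,q\}$. By \eqref{Eqn:Grad} and the connectedness of $S^{n-1}$, $s_p$ is a function of $r$. Then so is $w^{-2}=\partial_rs_p$, and hence so is $f$.

We have $L=d^h(p,q)\leq S(\gamma_\theta)\leq L$. So $y=w\,\sn_K(s)$ vanishes at $0$ and $D$, and Lemma~\ref{Lem:Main} gives $Q(y)\leq0$. By (B), each $yE_i$ is a Jacobi field. As $\dot y(0)=w(p)^{-1}$, the Jacobi field with $J(0)=0$ and $\dot J(0)=E_i(0)$ is $J=w(p)\,y\,E_i$. This says that $g=dr^2+w(p)^2y(r)^2g_{S^{n-1}}$.

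The bijection $\theta\mapsto\dot\gamma_\theta(D)$ between the unit spheres at $p$ and $q$ has differential $\dot J(0)\mapsto\dot J(D)$. It therefore scales lengths by a constant, which must be $1$. So $M$ is the union of two discs glued by an isometry of $S^{n-1}$, and is diffeomorphic to $S^n$.

Conversely, for such a space $h=ds^2+\psi(s)^2g_{S^{n-1}}$ with $0\leq s\leq L$, for some function $\psi$. Its poles are at $h$-distance $L$.
\end{proof}

\section{Examples}\label{Sec:Ex}

Nothing above depends on this section. The first example shows that the relative $\Vol_f$ comparison of \cite[Theorem 4.5(1)]{WY} fails. The monotonicity along each geodesic does not survive integration, because the model density depends on $\theta$.

\begin{example}\label{Ex:Vol}
On Euclidean $\R^2$ let $w=w(x_1)$ be smooth, with $w=1$ for $x_1\leq0$ and $w''>0$ for $x_1>0$. Then $\Ric_f^1=w^{-1}\Hess w\geq0$. For $K=0$ and $p=0$, the relative comparison would say that the ratio of
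\[
  \Vol_f(B(p,R))=\int_{S^1}\int_0^R\frac rw\,dr\,d\theta\qquad\text{to}\qquad\nu_p(R)=\int_{S^1}\int_0^Rs_p\,dr\,d\theta
\]
is non-increasing in $R$. In the left half plane both integrands equal $r$. Along a ray in the open right half plane, $y=ws_p$ is strictly convex by \eqref{Eqn:y}, with $y(0)=0$ and $\dot y(0)=1$. So $r/w<s_p\leq r$ there. Also $s_p/r\to0$ along the ray, since $w\to\infty$. By dominated convergence both integrals are asymptotic to $\pi R^2/2$. Their ratio is therefore less than $1$ for all $R>0$ and tends to $1$ as $R\to\infty$, so it is not non-increasing.
\end{example}

Wylie and Yeroshkin ask, after their Theorem 2.6, whether $d^h(p,q)$ can be replaced by $s(p,q)$ in the rigidity theorem. For $n\geq3$ it cannot. We perturb the density given by the support function of an ellipsoid, which is studied by Fujitani \cite{Fuj}.

\begin{example}\label{Ex:Diam}
Let $n\geq3$, and let $g_0$ be the round metric on the unit sphere $S^n\subset\R^2\times\R^{n-1}$, with coordinates $(x,z)$. Put $w=(1+|z|^2)^{1/2}$. Along a unit speed great circle, $\xi=(x,\sqrt2\,z)$ satisfies $\ddot\xi=-\xi$ and $|\xi|=w$. Hence
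\[
  w^3(\ddot w+w)=|\xi\wedge\dot\xi|^2=(1+|z|^2)(1+|\dot z|^2)-\langle z,\dot z\rangle^2\geq1+|z|^2.
\]
So for $g_0$ we have $\Ric_f^1\geq(n-1)w^{-4}(1+|z|^2)g_0$. Now let $g=e^{2\varepsilon|z|^4}g_0$, with the same $f$. The function $|z|^4$ and its first two derivatives are $O(|z|^2)$, so both the metric and $\Ric_f^1$ change by $O(\varepsilon|z|^2)$. For small $\varepsilon>0$, $(g,f)$ thus satisfies \eqref{Eqn:Bound} with $K=1$.

We have $g\geq g_0$, with equality exactly on the circle $\Gamma=\{z=0\}$. If $p,q\in\Gamma$ are antipodal, the minimal $g$-geodesics between them are therefore the two halves of $\Gamma$. Since $w=1$ on $\Gamma$, we get $s(p,q)=\pi$.

The scalar curvature of $g$ is $n(n-1)-8\varepsilon(n^2-1)|z|^2+O(|z|^4)$, so one of its level sets coincides with $\Gamma$ near $\Gamma$. For a rotationally symmetric metric, every level set is a union of $(n-1)$-spheres and poles. Since $n-1\geq2$, $g$ is not rotationally symmetric about any point.
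\end{example}

\end{document}
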